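\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{question}[prop]{Question}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\hh}{\mathrm{hh}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Foam}{\mathbf{Foam}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}

\title{The Hochschild cohomology of the $\mathfrak{sl}_3$-web algebra}
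\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mackaay, Pan and Tubbenhauer identified the center of the $\mathfrak{sl}_3$-web algebra $K^S$ with the cohomology ring of a Spaltenstein variety. We extend this from the center to the Hochschild cohomology in all degrees, for every sign string $S$, and likewise for the $\mathfrak{sl}_N$-web algebras for all $N$.

The answer is the cohomology of an explicit Koszul complex on the isospectral Hilbert scheme of points in the plane. In it, the cohomology ring of the Springer fiber is replaced by the Garsia--Haiman module of a rectangle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the Hochschild cohomology of the $\mathfrak{sl}_3$-web algebras $K^S$ of Mackaay, Pan and Tubbenhauer~\cite{mpt}. One of their main theorems says that the center $\HH^0(K^S)$ is the cohomology ring of a Spaltenstein variety~\cite[Theorem 4.8]{mpt}. We describe $\HH^j(K^S)$ for all $j$ and all sign strings $S$. The argument works for $\mathfrak{sl}_N$, so we give it in that generality. The ground field is $\bC$.

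Fix $N\geq 2$ and $k\geq 1$, and let $n=Nk$. The web algebras $K^\mu$ are indexed by the sequences $\mu\in\{0,\ldots,N\}^n$ with sum $n$. For $N=3$, a sign string $S$ gives such a sequence if we replace $+$ by $1$ and $-$ by $2$ and append zeros, and then $K^\mu=K^S$. We write $K=K^{(1^n)}$. The groups $\HH^*(K^\mu)$ are bigraded, by the cohomological and the internal degree.

Let $P=\bC[x_1,\ldots,x_n,y_1,\ldots,y_n]$, with $x_i$ in bidegree $(0,2)$ and $y_i$ in bidegree $(2,-2)$. The symmetric group $S_n$ permutes the pairs $(x_i,y_i)$. Let $J\subset P$ be the ideal generated by the antisymmetric polynomials, and put
\[
\square=\{(a,b)\mid 0\leq a<N,\ 0\leq b<k\},\qquad
\Delta=\det\big(x_i^ay_i^b\big)_{i,\,(a,b)\in\square}.
\]
Consider the subring $A=P[J/\Delta]$ of $P[\Delta^{-1}]$. By Cramer's rule there are unique $c_{ab}\in A$ with
\begin{equation}\label{eq:c}
x_i^N=\sum_{(a,b)\in\square}c_{ab}\,x_i^ay_i^b\qquad(1\leq i\leq n).
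\end{equation}
Define a ring $M$ and a Koszul complex over it by
\begin{equation}\label{eq:kos}
M=A/(c_{ab}),\qquad \Kos=M\otimes\Lambda[\zeta_1,\ldots,\zeta_n],\qquad d\zeta_i=y_i .
\end{equation}
Here $\zeta_i$ has bidegree $(1,-2)$, and $S_n$ also permutes the $\zeta_i$. The ring $M$ is free of rank $n!$ over a polynomial ring in $n$ variables, and its fiber at the origin is the Garsia--Haiman module of the rectangle $(N^k)$.

\medskip
Our main results are as follows.
\begin{enumerate}
\item There is an isomorphism of bigraded vector spaces
\[
\HH^*(K)\cong H^*(\Kos).
\]
Moreover, $\HH^*(K)$ has a finite multiplicative filtration whose associated graded algebra is $H^*(\Kos)$ (Theorem~\ref{thm:main}).
\item For every $\mu$, the space $\HH^*(K^\mu)$ is the part of $H^*(\Kos)$ on which the Young subgroup $S_\mu$ acts by the sign character, with the internal degree lowered by $2\sum_i\binom{\mu_i}{2}$ (Theorem~\ref{thm:general}). For $N=3$ this covers all the algebras $K^S$.
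\item The dots on the boundary of the foams define a deformation $\HH_y^*(K)$ of $\HH^*(K)$ over $\bC[y_1,\ldots,y_n]$. There is an isomorphism of algebras $\HH^*_y(K)\cong M$ (Theorem~\ref{thm:deformed}). Its graded character is a Macdonald polynomial divided by an explicit product, see~\eqref{eq:mac}.
\item The Krull dimension of $\HH^*(K)$ is $(N-1)k$ (Corollary~\ref{cor:krull}).
\end{enumerate}
In cohomological degree zero, $\Kos$ is the part of the Garsia--Haiman module of $y$-degree zero. This is the cohomology ring of the Springer fiber of Jordan type $(k^N)$, and its sign parts are the shifted cohomology groups of the Spaltenstein varieties. So the degree zero case of (1) and (2) is the description of the center in~\cite{mpt}.

\medskip
We now discuss earlier work, beginning with $\mathfrak{sl}_2$. The center of the arc algebra was found by Khovanov~\cite{kh}. Rozansky~\cite{roz} expressed its Hochschild homology as a stable limit of Khovanov homologies of torus links, and used it to define Khovanov homology in $S^1\times S^2$. Section~\ref{sec:complex} is a deformed $\mathfrak{sl}_N$ version of his stabilization. Barmeier and Wang~\cite{bw} studied the second Hochschild cohomology of the extended arc algebras.

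The center theorem of~\cite{mpt} was extended to all $N$ by Mackaay~\cite{ma}. Centers of more general cyclotomic KLR algebras were studied by Shan, Varagnolo and Vasserot~\cite{svv}, by Webster~\cite{we}, and recently by Hu, Mathas, Shi and Webster~\cite{hmsw}. These results are about $\HH^0$ and $\HH_0$. We know of no earlier description of the higher groups of web algebras for general $k$, even for $N=2$.

Our tools come from link homology. The main inputs are the computation of the $y$-ified homology of full twists by Gorsky and Hogancamp~\cite{gh}, Rasmussen's differentials~\cite{ra}, and Haiman's theorems~\cite{ha1,ha2}. That categorified projectors should correspond to affine charts of Hilbert schemes was predicted by Gorsky, Negu\c{t} and Rasmussen~\cite{gnr}. Obtaining projectors by inverting a map into the full twist is an idea of Elias and Hogancamp~\cite{eh}. The closest earlier computation is by Ballinger, Gorsky, Hogancamp and Wang~\cite{bghw}. They treat the stable homology of torus knots, which belongs to the projector at the opposite extreme, and show that Rasmussen's spectral sequence collapses after $y$-ification. Proposition~\ref{prop:limit} follows the same plan.

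Setting $y=0$ in such a computation gives, a priori, only a spectral sequence. The step which turns it into an isomorphism here is a formality theorem (Proposition~\ref{prop:formal}). We show that the obstructions to formality are $S_n$-invariant. The McKay correspondence then moves them to the Hilbert scheme, where they vanish for degree reasons.

We determine the product on $\HH^*(K)$ only up to a filtration, and for other $\mu$ we determine only the bigraded vector space. So the following remains open.

\begin{question}
Is $\HH^*(K)$ isomorphic to $H^*(\Kos)$ as an algebra? What is the cup product on $\HH^*(K^\mu)$ for general $\mu$?
\end{question}

The sections have the following contents.
\begin{enumerate}
\item Section~\ref{sec:basic} states the results that we quote and draws some first consequences.
\item Section~\ref{sec:complex} defines the deformed Hochschild complex and approximates it by full twists.
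\item Section~\ref{sec:deformed} computes its cohomology.
\item Section~\ref{sec:koszul} removes the deformation and treats arbitrary $\mu$.
\item The appendix contains two lemmas on dg modules.
\end{enumerate}

\section{Basic definitions and background}\label{sec:basic}

Throughout, $R=\bC[x_1,\ldots,x_n]$ and $\bC[y]=\bC[y_1,\ldots,y_n]$. On a bimodule, $x_i$ denotes the left action and $x_i'$ the right action. We usually suppress shifts of the internal degree, and $\HOM$ stands for morphisms of all internal degrees.

\subsection{Webs and foams}\label{sec:foams}
Let $\Foam$ be the graded 2-category of non-equivariant $\mathfrak{gl}_N$-foams~\cite{qr,rw}, with sums, shifts and summands adjoined. Its objects are the sequences $\mu$, and its 1-morphisms are generated by the ladder webs with $n$ uprights. For $N=3$, erasing the facets labeled $0$ or $3$ gives the foams of~\cite{mpt}, see also~\cite{lqr}.

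The reflection $w^*$ of a web $w$ is biadjoint to $w$ up to shifts. If $w$ goes from $(1^n)$ to itself, then $\HOM(1,w)$ is the state space of the closure of $w$. Its dimension is the MOY evaluation of the closure at $q=1$. For every nonzero foam $f\colon 1\to w$ there is a foam $g\colon w\to 1$ with $gf\neq 0$. Finally, $\HOM(1,1)=R/(x_1^N,\ldots,x_n^N)$.

Let $\omega=(N^k,0^{n-k})$, which plays the role of the empty boundary. The category $\Foam(\omega,\mu)$ is equivalent to the category of finitely generated graded projective modules over the \emph{web algebra} $K^\mu$. Only the graded Morita class of $K^\mu$ matters below. By categorical skew Howe duality it is that of a cyclotomic KLR algebra of highest weight $\omega$, so it agrees with those of the algebras in~\cite{mpt,ma}.

By~\cite{mpt,ma}, the algebra $K^\mu$ is finite dimensional and graded symmetric, with Gorenstein parameter $2d_\mu$, where
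\[
d_\mu=k\binom N2-\ell_\mu,\qquad \ell_\mu=\sum_i\binom{\mu_i}{2}.
\]
Its center is non-negatively graded and one-dimensional in degree zero. In particular, $K^\mu$ is indecomposable.

Gluing webs defines a 2-functor $\Gamma$ from $\Foam$ to bimodules over the algebras $K^\mu$. These bimodules are projective on each side. We have $K^\omega=\bC$, and $\Gamma$ is fully faithful on $\Foam(\omega,\mu)$. The dots on the boundary facets give central elements $x_1,\ldots,x_n$ of $K$.

Let $\cI$ consist of the summands of sums of shifts of webs $uv^*$, where $u$ and $v$ go from $\omega$ to $(1^n)$. This class is closed under composing with webs from $(1^n)$ to itself, on either side.

\begin{lem}\label{lem:ideal}
For $w\in\cI$, the map $\HOM(1,w)\to\HH^0(K,\Gamma w)$ is bijective, and $\HH^j(K,\Gamma w)=0$ for $j>0$.
\end{lem}
\begin{proof}
We may take $w=uv^*$. Then $\Gamma w=\Gamma u\otimes_{\bC}\Gamma v^*$ is a projective bimodule. It is also injective, because $K\otimes K^{\mathrm{op}}$ is a symmetric algebra. This gives the vanishing. Since $\Gamma$ preserves adjunctions, the map in question is identified with $\HOM(v,u)\to\HOM(\Gamma v,\Gamma u)$, which is bijective.
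\end{proof}

\subsection{Soergel bimodules}
There is a 2-functor $\Phi$ from singular Soergel bimodules to $\Foam$, which is full on 2-morphisms~\cite{qr,wed}. It sends the bimodule of a ladder to that ladder, or to zero if some label exceeds $N$, and it sends polynomials to decorations. (Fullness can also be read off from the annular evaluation algorithm of~\cite{qr2}. In both 2-categories it decomposes $\HOM(1,w)$ into endomorphism rings of identity webs.) We abbreviate $\Gamma\Phi B$ to $\Gamma B$.

For a Soergel bimodule $B$ over $R$, put $\hh^p(B)=\Ext^p_{R\otimes R}(R,B)$. This is the cohomology of $B\otimes\Lambda[\theta_1,\ldots,\theta_n]$ with differential $\sum(x_i-x_i')\theta_i$. Symmetric polynomials act in the same way on both sides of $B$. Hence the operator
\[
d_N=\frac1{N+1}\sum_i\frac{x_i^{N+1}-x_i'^{\,N+1}}{x_i-x_i'}\,\frac{\partial}{\partial\theta_i}
\]
induces a differential $\hh^p(B)\to\hh^{p-1}(B)$, which is natural in $B$. On $\hh^\bullet(R)=R\otimes\Lambda[\theta]$ it is the derivation $\theta_i\mapsto x_i^N$.

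\begin{lem}\label{lem:resolution}
For every Soergel bimodule $B$, the following sequence is exact:
\[
0\to\hh^n(B)\xrightarrow{d_N}\cdots\xrightarrow{d_N}\hh^0(B)\xrightarrow{\ \Phi\ }\HOM(1,\Phi B)\to0 .
\]
\end{lem}
\begin{proof}
We may assume that $B$ is a Bott--Samelson bimodule. Rasmussen~\cite[Section 5]{ra} proved that the homology of $(\hh^\bullet(B),d_N)$ is concentrated at $\hh^0$, and that its dimension is the MOY evaluation of the closure at $q=1$. As $\Phi$ is full, it remains to show that $\Phi(f)=0$ if $f=d_Nh$. For any bimodule map $g\colon B\to R$ we have $gf=d_N(gh)\in(x_1^N,\ldots,x_n^N)$, so $\Phi(g)\Phi(f)=0$. Every foam $\Phi B\to1$ has the form $\Phi(g)$. Thus $\Phi(f)=0$.
\end{proof}

Let $T_i=(B_i\to R)$ be the Rouquier complex of the simple transposition $s_i$, with $B_i$ in cohomological degree $0$. Let $\mathrm{HT}$ be the minimal Rouquier complex of the longest element $w_0$, and set
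\[
\nu=N\binom k2 .
\]

\begin{lem}\label{lem:half}
The terms of $\Phi(\mathrm{HT})$ vanish in degrees less than $\nu$, and the term of degree $\nu$ lies in $\cI$.
\end{lem}
\begin{proof}
By~\cite[Section 6]{ew}, the multiplicity of an indecomposable bimodule $B_w$ in degree $j$ of $\mathrm{HT}$ is the coefficient of $v^j$ in an inverse Kazhdan--Lusztig polynomial. By the inversion formula, this polynomial is $h_{e,w_0w}(v)$. It is divisible by $v^{\mathbf a(w_0w)}$, where $\mathbf a$ is Lusztig's function, by property P1 of~\cite{lu}.

Let $\lambda$ be the partition for which $w$ lies in the two-sided cell of the longest element $w_\lambda$ of $S_\lambda$. Then $\mathbf a(w_0w)=\sum_j\binom{\lambda'_j}{2}$. Moreover, $B_w$ is a summand of some $B'\otimes B_{w_\lambda}\otimes B''$, and $B_{w_\lambda}$ factors through the object $\lambda$. So $\Phi B_w=0$ if $\lambda_1>N$, and $\Phi B_w\in\cI$ if $\lambda=(N^k)$. If $\lambda_1\leq N$, then $\lambda'$ has at most $N$ parts. Convexity gives $\sum_j\binom{\lambda_j'}{2}\geq\nu$, with equality only for $\lambda=(N^k)$.
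\end{proof}

\subsection{The full twist}\label{sec:twist}
We follow~\cite{gh}. A \emph{$y$-complex} of type $w\in S_n$ is a bounded complex $X$ of Soergel bimodules with a $\bC[y]$-linear endomorphism $\delta$ of $X[y]$ of bidegree $(1,0)$. It is required that $\delta$ reduces to the differential of $X$ modulo $(y)$, and that
\[
\delta^2=\sum_j y_j\,(x_j-x'_{w(j)}).
\]
The complex $T_i$ is a $y$-complex of type $s_i$ with $\delta=d+\sum_j y_j\xi_j$. Here $\xi_i=-\xi_{i+1}$ is the dot map $R\to B_i$, and the other $\xi_j$ are zero. We have
\begin{equation}\label{eq:xi}
[\delta,\xi_j]=x_j-x'_{s_i(j)},\qquad \xi_j\xi_l=0 .
\end{equation}
One can tensor $y$-complexes. Up to homotopy the $T_i$ are invertible and satisfy the braid relations. So the full twist gives a $y$-complex $\FT$ of type $1$, which commutes with each $T_i$ up to homotopy equivalence. Modulo $(y)$ it is equivalent to $\mathrm{HT}\otimes\mathrm{HT}$.

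If $X$ has type $1$, then applying $\hh^p$ termwise gives a complex $\hh^p(X)$ of $\bC[y]$-modules. Let $\cJ\subset P\otimes\Lambda[\theta]$ be the ideal generated by the elements which are antisymmetric for the diagonal action of $S_n$.

\begin{thm}[Gorsky--Hogancamp~\cite{gh}]\label{thm:gh}
There is a closed morphism $\Psi\colon\FT\to R$ of cohomological degree zero with the following property. For all $m\geq1$, the map $\Psi^{\otimes m}$ identifies the cohomology of $\hh^\bullet(\FT^m)$ with the ideal $\cJ^m$ in $P\otimes\Lambda[\theta]$.
\end{thm}

In particular, the homotopy classes of closed morphisms $R\to\FT^m$ form the ideal $J^m$, and the tensor product of morphisms corresponds to multiplication. Choose a closed morphism which represents $\Delta\in J$, and call it $\Delta$ too. Its cohomological degree is $2\nu$. Let $F$ be the shift of $\FT$ for which
\[
\Delta\colon R\to F
\]
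has bidegree $(0,0)$.

\begin{thm}[Halacheva--Licata--Losev--Yacobi~\cite{hlly}]\label{thm:hlly}
Modulo $(y)$, the complex $\Gamma F$ is quasi-isomorphic to an invertible $K$-bimodule $\Theta$ placed in a single cohomological degree.
\end{thm}

This is a case of their theorem that the Rickard complex of $w_0$ is $t$-exact up to a shift on any categorification of an isotypic representation. At the weight $(1^n)$, the Rickard complexes are the $\Gamma T_i^{\pm1}$ up to shifts.

\subsection{The Hilbert scheme}\label{sec:hilb}
Let $\Hilb$ be the Hilbert scheme of $n$ points in $\bC^2$. Let $U\subset\Hilb$ be the affine open set of ideals modulo which the monomials $x^ay^b$, for $(a,b)\in\square$, form a basis. We need the following results of Haiman.
\begin{itemize}
\item The isospectral Hilbert scheme is $\mathrm{Proj}\bigoplus_mJ^m$. It is finite and flat of degree $n!$ over $\Hilb$, and the preimage of $U$ is $\mathrm{Spec}\,A$~\cite{ha1}. Write $\mathcal P$ for the resulting vector bundle on $\Hilb$.
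\item The fiber of $\mathcal P$ at the ideal $(x^N,y^k)$ is the Garsia--Haiman module, a quotient of $P$. Its Frobenius character is the Macdonald polynomial $\widetilde H_{(N^k)}(q,t)$, where $q$ and $t$ record the degrees in $x$ and $y$~\cite{ha1}.
\item The functor $R\Gamma(\Hilb,\mathcal P\otimes-)$ is an equivalence from the derived category of $\Hilb$ to that of $P\rtimes S_n$~\cite{bkr,ha2}. It is given by a torus-equivariant tilting bundle. So it also identifies the derived categories of equivariant quasi-coherent sheaves and of bigraded modules.
\end{itemize}

The elements $c_{ab}$ in~\eqref{eq:c} are the functions on $U$ which express $x^N$ in the monomial basis. Their zero scheme $Z\subset U$ parametrizes the ideals
\[
\Big(x^N,\ y^k+\sum_{(a,b)\in\square}z_{ab}\,x^ay^b\Big),
\]
so $Z=\mathrm{Spec}\,\bC[z_{ab}]$ is an affine space of dimension $n$. Since $U$ is smooth of dimension $2n$, the $c_{ab}$ form a regular sequence on $U$. By flatness they form a regular sequence in $A$.

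We have $M=\Gamma(Z,\mathcal P)$. The coordinate $z_{ab}$ has $x$-degree $-a$ and $y$-degree $k-b>0$. Hence $M$ is a free $\bC[z_{ab}]$-module, it is finite dimensional in each $y$-degree, and its Frobenius character is
\begin{equation}\label{eq:mac}
\widetilde H_{(N^k)}(q,t)\Big/\prod_{a=0}^{N-1}\prod_{b=1}^{k}\big(1-q^{-a}t^{b}\big).
\end{equation}

\begin{lem}\label{lem:ext}
For every $r$, the bigraded space $\Ext^r_P(M,M)^{S_n}$ vanishes in negative $y$-degrees.
\end{lem}
\begin{proof}
The inclusion $\jmath\colon U\to\Hilb$ is affine, so the above equivalence sends $\jmath_*\cO_Z$ to $M$. Therefore, in each bidegree,
\[
\Ext^r_P(M,M)^{S_n}=\Ext^r_{P\rtimes S_n}(M,M)
\cong\Ext^r_{\Hilb}(\jmath_*\cO_Z,\jmath_*\cO_Z)=\Ext^r_U(\cO_Z,\cO_Z).
\]
By the Koszul resolution, the last space is the $r$-th exterior power of the free $\bC[z_{ab}]$-module on generators dual to the $c_{ab}$. As $c_{ab}$ has $y$-degree $-b$, these generators have $y$-degree $b\geq0$. The $z_{ab}$ have positive $y$-degree.
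\end{proof}

\section{The deformed Hochschild complex of the web algebra}\label{sec:complex}

Let $C^*(K,-)$ be the usual Hochschild cochain complex. Let $\iota_i$ be the operator which inserts the central element $x_i$ into a cochain in all possible places, with alternating signs. The $\iota_i$ anticommute with each other. The anticommutator of $\iota_i$ with the Hochschild differential is $\pm(x_i-x_i')$.

\begin{defn}
For a $y$-complex $X$ of type $1$, let
\[
\sC(X)=C^*(K,\Gamma X)[y].
\]
Its differential is the sum of the Hochschild differential, $\delta$ and $\pm\sum_iy_i\iota_i$, with the signs which make its square zero. Put $\sC=\sC(R)$ and $\HH^*_y(K)=H^*(\sC)$.
\end{defn}

Thus $\sC(X)$ is the Hochschild complex of the curved algebra $(K[y],\sum x_iy_i)$ with coefficients in a curved bimodule, see for example~\cite{pp}. It is a dg $P$-module, with $x_i$ acting on the values of cochains. There are cup products $\sC(X)\otimes\sC(X')\to\sC(X\otimes X')$. In particular, $\sC$ is a dg algebra with $\sC/(y)=C^*(K,K)$.

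We also put $\sH(X)=\HOM(1,\Phi X)[y]$, with the differential induced by $\delta$. A foam $1\to w$ gives a Hochschild $0$-cocycle with values in $\Gamma w$, and the $\iota_i$ kill $0$-cochains. So we have a map of dg $P$-modules
\begin{equation}\label{eq:compare}
\sH(X)\to\sC(X),
\end{equation}
which is natural in $X$ and compatible with products.

\begin{lem}\label{lem:filter}
Let $D=D_0[y]$ be a dg $\bC[y]$-module with $D_0$ bounded below. If $D/(y)$ has no cohomology in degrees less than $e$, then neither has $D$, and $H^e(D)=H^e(D/(y))$.
\end{lem}
\begin{proof}
The filtration by the powers of $(y)$ is finite in each degree. Its $r$-th subquotient is a sum of copies of $D/(y)$ with degrees raised by $2r$.
\end{proof}

Applied to cones, this shows that a map between such modules is a quasi-isomorphism if it is one modulo $(y)$.

\begin{prop}\label{prop:stable}
For $m\geq1$, the map $\sH(F^m)\to\sC(F^m)$ induces isomorphisms on cohomology in all degrees $j\leq 2m-2$.
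\end{prop}
\begin{proof}
By Lemma~\ref{lem:filter}, it suffices to show that the cone has no cohomology in degrees less than $2m-1$ after reduction modulo $(y)$. There we may replace $\Phi F^m$ by $\Phi(\mathrm{HT})^{2m}$, with degrees lowered by $2m\nu$.

Consider a product of $2m$ nonzero terms of $\Phi(\mathrm{HT})$. By Lemma~\ref{lem:half}, either one factor lies in $\cI$, and then so does the product, or every factor has degree at least $\nu+1$. So after the shift all terms of degree less than $2m$ lie in $\cI$.

Now filter the cone by the terms of this bounded complex. A term in $\cI$ contributes an acyclic complex, by Lemma~\ref{lem:ideal}. Any other term contributes a complex in degrees at least $2m-1$.
\end{proof}

\section{The deformed Hochschild cohomology and the Hilbert scheme}\label{sec:deformed}

The morphisms $\Delta\otimes\id\colon F^m\to F^{m+1}$ form a direct system. By Theorem~\ref{thm:gh},
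\[
\varinjlim_m H^*\big(\hh^0(F^m)\big)=\bigcup_m\Delta^{-m}J^m=A .
\]

\begin{prop}\label{prop:limit}
The functor $\Phi$ induces a surjection $A\to\varinjlim_mH^*(\sH(F^m))$, whose kernel is generated by the $c_{ab}$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:resolution} gives finite exact sequences of complexes
\[
0\to\hh^n(F^m)\to\cdots\to\hh^0(F^m)\to\sH(F^m)\to0,
\]
compatible with the direct system. In the limit we get a spectral sequence which converges to $\varinjlim H^*(\sH(F^m))$. By Theorem~\ref{thm:gh}, its first page is
\[
\mathcal A=\bigcup_m\Delta^{-m}\cJ^m\subset P[\Delta^{-1}]\otimes\Lambda[\theta].
\]
As $d_N$ commutes with $\Psi^{\otimes m}$, the differential on this page is the derivation $\theta_i\mapsto x_i^N$.

Define odd elements $\eta_{ab}$ by the equations $\theta_i=\sum_{(a,b)\in\square}\eta_{ab}\,x_i^ay_i^b$. They are $S_n$-invariant, and they freely generate $P[\Delta^{-1}]\otimes\Lambda[\theta]$ as an exterior algebra over $P[\Delta^{-1}]$. We claim that
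\[
\mathcal A=A\otimes\Lambda[\eta_{ab}].
\]
By Cramer's rule $\Delta\eta_{ab}$ is an antisymmetric element of $P\otimes\Lambda[\theta]$, so $\eta_{ab}\in\mathcal A$. Conversely, the $\theta_i$ lie in $A\otimes\Lambda[\eta_{ab}]$. Let $f\in P\otimes\Lambda[\theta]$ be antisymmetric. Substituting for the $\theta_i$ expands $f$ in the monomials in the $\eta_{ab}$, with coefficients in $P$. These coefficients are antisymmetric, because the expansion is unique and the $\eta_{ab}$ are invariant. Hence $f/\Delta\in A\otimes\Lambda[\eta_{ab}]$. This proves the claim.

By~\eqref{eq:c} we have $d_N\eta_{ab}=c_{ab}$. So the first page is the Koszul complex of a regular sequence in $A$. The second page is $A/(c_{ab})$, placed at $\hh^0$, and the proposition follows.
\end{proof}

\begin{lem}\label{lem:eigen}
The map $\Delta\colon K\to\Gamma F$ is a quasi-isomorphism modulo $(y)$.
\end{lem}
\begin{proof}
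Since $M\neq0$, Proposition~\ref{prop:limit} shows that the class of $\Delta^m$ in $H^0(\sH(F^m))$ is nonzero for all $m\geq1$. By Proposition~\ref{prop:stable}, it is also nonzero in $H^0(\sC(F^m))$.

Let $e$ be the degree in which the bimodule $\Theta$ of Theorem~\ref{thm:hlly} is placed. Lemma~\ref{lem:half} gives $e\geq0$. By Lemma~\ref{lem:filter}, the complex $\sC(F^m)$ has no cohomology below degree $me$, and in that degree its cohomology is the space of bimodule maps $K\to\Theta^m$. Hence $e=0$, and $\Delta$ gives a bimodule map $K\to\Theta$ whose tensor powers are all nonzero.

For an indecomposable projective $K$-module $Q$, let $\Delta_Q\colon Q\to\Theta Q$ be the induced map. The $m$-th tensor power induces
\[
\Delta^m_Q=\Theta^{m-1}(\Delta_Q)\circ\cdots\circ\Theta(\Delta_Q)\circ\Delta_Q .
\]
If $\Delta_Q$ is not invertible, this is a composite of $m$ non-isomorphisms between indecomposable projectives, so it vanishes for large $m$. Thus $\Delta_Q$ is invertible if and only if $\Delta_Q^m\neq0$ for all $m$. This holds for at least one $Q$.

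If it holds for $Q$ and $g\colon Q\to Q'$ is nonzero, then $\Delta^m_{Q'}\circ g=\Theta^m(g)\circ\Delta_Q^m\neq0$. So it holds for $Q'$. As $K$ is symmetric and indecomposable, any two indecomposable projectives are joined by a chain of nonzero maps. Therefore $K\to\Theta$ is an isomorphism.
\end{proof}

\begin{thm}\label{thm:deformed}
There is an isomorphism of bigraded $P$-algebras $M\cong\HH_y^*(K)$. For $f\in J^m$, it sends $f/\Delta^m$ to the unique class $\phi$ with $\Delta^m\cup\phi=f$ in $H^*(\sC(F^m))$.
\end{thm}
\begin{proof}
Consider the maps
\[
\sC\longrightarrow\varinjlim_m\sC(F^m)\longleftarrow\varinjlim_m\sH(F^m).
\]
By Lemmas~\ref{lem:eigen} and~\ref{lem:filter}, every map $\sC(F^m)\to\sC(F^{m+1})$ is a quasi-isomorphism. Hence so is the left map. The right map is a quasi-isomorphism by Proposition~\ref{prop:stable}. Now Proposition~\ref{prop:limit} gives an isomorphism of bigraded $P$-modules with the stated formula.

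It remains to check multiplicativity. The map $\bigoplus_mJ^m\to\bigoplus_mH^*(\sC(F^m))$ is a ring homomorphism with commutative source. If $\Delta^m\phi=f$, then $\Delta^m\phi\Delta=f\Delta=\Delta f=\Delta^{m+1}\phi$. Left multiplication by $\Delta$ is injective, so $\phi\Delta=\Delta\phi$. If also $\Delta^{m'}\phi'=f'$, it follows that $\Delta^{m+m'}\phi\phi'=ff'$.
\end{proof}

\section{The Hochschild cohomology and the Koszul complex}\label{sec:koszul}

\subsection{The action of the symmetric group}
From now on we identify $H^*(\sC)$ with $M$. Modulo $(y)$, the complex $\Gamma T_i$ is a two-sided tilting complex of $K$-bimodules. Conjugation by it defines an automorphism $\sigma_i$ of $\HH^*(K)$. We need a lift of $\sigma_i$ to $\sC$.

\begin{prop}\label{prop:symmetry}
Let $s=s_i$, and let $s^*\sC$ be $\sC$ with the action of $P$ twisted by $s$. There is an isomorphism $\sC\cong s^*\sC$ in the derived category of bigraded dg $P$-modules. It induces the natural action of $s$ on $M$, and modulo $(y)$ it induces $\sigma_i$.
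\end{prop}
\begin{proof}
We use Keller's proof of the derived invariance of the Hochschild complex~\cite{ke2}. Write $T=T_i$. For a $y$-complex $Y$ of type $s$, the object $\Gamma Y$ is a curved bimodule over $(K[y],\sum x_jy_j)$ on the left and $(K[y],\sum x_{s(j)}y_j)$ on the right. Let
\[
\sC(T,Y)=\prod_{r,r'\geq0}\HOM_{\bC}\big(K^{\otimes r}\otimes\Gamma T\otimes K^{\otimes r'},\Gamma Y\big)[y]
\]
be the complex of $A_\infty$-bimodule maps. Its differential is the bar differential, including $\delta$ and the insertions of the two curvatures. Modulo $(y)$ it computes $\Ext_{K\otimes K^{\mathrm{op}}}(\Gamma T,\Gamma Y)$.

For $X$ of type $1$ there are chain maps
\begin{align*}
\alpha\colon\sC(X)&\to\sC(T,X\otimes T),&\alpha(\phi)(a_1,\ldots,a_r,\tau)&=\phi(a_1,\ldots,a_r)\otimes\tau,\\
\beta\colon\sC(X)&\to\sC(T,T\otimes X),&\beta(\phi)(\tau,a_1,\ldots,a_r)&=\pm\tau\otimes\phi(a_1,\ldots,a_r).
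\end{align*}
They are natural in $X$. The map $\alpha$ is $\bC[y]$-linear, and $\beta$ is $\bC[y]$-linear after twisting by $s$. Both are quasi-isomorphisms modulo $(y)$, because $T$ is invertible. So they are quasi-isomorphisms.

Take $X=R$. Then $\alpha$ intertwines $x_j$ with the left action of $x_j$ on the values of cochains, and $\beta$ intertwines $x_j$ with the right action $x_j'$. By~\eqref{eq:xi}, composition with the $\xi_j$ gives anticommuting square-zero homotopies between $x_j$ and $x'_{s(j)}$ on $\sC(T,T)$. Lemma~\ref{lem:slide} now turns $\beta^{-1}\alpha$ into an isomorphism $\sC\cong s^*\sC$. Let $\sigma=H^*(\beta)^{-1}H^*(\alpha)$ be the induced map on $M$. It is a ring automorphism, since $\alpha$ and $\beta$ turn cup products into compositions and $M$ is commutative. Modulo $(y)$, the map $\beta^{-1}\alpha$ is conjugation by $\Gamma T$.

It remains to identify $\sigma$. Choose a homotopy equivalence $c\colon F\otimes T\to T\otimes F$ of $y$-complexes. For $f\in J$, viewed as a morphism $R\to F$, define $\tilde f\in J$ by
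\[
c\circ(f\otimes\id_T)\simeq\id_T\otimes\tilde f .
\]
The map $f\mapsto\tilde f$ is a bidegree preserving, $s$-semilinear bijection of $J$. Since $P$ is normal, $\mathrm{End}_P(J)=P$. So $\tilde f=\kappa\,s(f)$ for a nonzero scalar $\kappa$. If $f=\Delta\cup\phi$ in $H^*(\sC(F))$, then the naturality of $\alpha$ and $\beta$ gives
\[
\beta(\tilde f)=c\circ\alpha(f)=c\circ(\Delta\otimes\id_T)\circ\alpha(\phi)
=(\id_T\otimes\tilde\Delta)\circ\beta(\sigma\phi)=\beta(\tilde\Delta\cup\sigma\phi)
\]
in cohomology. Hence $\sigma(f/\Delta)=s(f)/s(\Delta)$. The elements $f/\Delta$ generate $M$ as a $P$-algebra, so $\sigma=s$.
\end{proof}

\subsection{Formality}

\begin{prop}\label{prop:formal}
In the derived category of bigraded dg $P$-modules, $\sC$ is isomorphic to $M$ with the zero differential.
\end{prop}
\begin{proof}
The cohomological degree on $P$ and $M$ is twice the $y$-degree. So Proposition~\ref{prop:symmetry} and Lemma~\ref{lem:ext} are the two hypotheses of Lemma~\ref{lem:formal}.
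\end{proof}

\begin{thm}\label{thm:main}
There is an isomorphism of bigraded $R$-modules
\[
\HH^*(K)\cong H^*(\Kos).
\]
Moreover, $\HH^*(K)$ has a finite increasing multiplicative filtration whose associated graded algebra is $H^*(\Kos)$. The automorphism $\sigma_i$ preserves this filtration and induces the action of $s_i$ on $H^*(\Kos)$.
\end{thm}
\begin{proof}
Form the dg algebra $\sC\otimes\Lambda[\zeta]$ with $d\zeta_i=y_i$. Since $\sC$ is free as a graded $\bC[y]$-module, the projection onto $\sC/(y)=C^*(K,K)$ is a quasi-isomorphism. The functor $-\otimes\Lambda[\zeta]$ is an iterated cone, so it preserves quasi-isomorphisms of dg $P$-modules. Proposition~\ref{prop:formal} therefore gives the first statement.

Now filter $\sC\otimes\Lambda[\zeta]$ by the degree in $\zeta$. By Theorem~\ref{thm:deformed}, this gives a spectral sequence of algebras with first page $\Kos$, converging to $\HH^*(K)$. Its second page $H^*(\Kos)$ is finite dimensional in each cohomological degree, and has the same dimension there as $\HH^*(K)$. So the spectral sequence degenerates at the second page. The maps $\alpha$ and $\beta$ in the proof of Proposition~\ref{prop:symmetry} extend to filtered quasi-isomorphisms, with $\beta$ permuting the $\zeta_j$ by $s_i$. This gives the last statement.
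\end{proof}

\begin{cor}\label{cor:krull}
The ring $M/(y)$ is a subalgebra of $\HH^*(K)$, over which $\HH^*(K)$ is a finite module. Modulo its nilradical, it is the polynomial ring on the $z_{ab}$ with $a\geq1$. In particular, $\HH^*(K)$ has Krull dimension $(N-1)k$.
\end{cor}
\begin{proof}
The lowest step of the filtration is $M/(y)$, and $H^*(\Kos)$ is a finite module over it. The algebra $M$ is generated by the $x_i$, the $y_i$ and the $z_{ab}$, and $x_i^N=0$ in $M$. So the reduced ring of $M/(y)$ is the coordinate ring of the set of ideals in $Z$ which are supported at the origin. This set is defined by the equations $z_{0b}=0$.
\end{proof}

\begin{ex}
Let $k=1$. Then $K$ is Morita equivalent to the coinvariant algebra $C=R/(p_1,\ldots,p_N)$, where the $p_j$ are the power sums. We have $M=C[z_{00},\ldots,z_{N-1,0}]$ and $y_i=-\sum_az_{a0}x_i^a$. Up to rescaling the $z_{a0}$, the differential of $\Kos$ is given by the Jacobian matrix of the $p_j$. This is the familiar complex for the Hochschild cohomology of a complete intersection.
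\end{ex}

\subsection{Arbitrary boundaries}
Write $\HH^j(K^\mu)_r$ for the part of internal degree $r$.

\begin{thm}\label{thm:general}
For all $\mu$, $j$ and $r$, we have
\[
\HH^j(K^\mu)_r\cong\big\{h\in H^j(\Kos)_{r+2\ell_\mu}\ \big|\ wh=\mathrm{sgn}(w)h\ \text{ for all } w\in S_\mu\big\}.
\]
\end{thm}
\begin{proof}
We pass to Hochschild homology. A bounded complex $X$ of graded bimodules which are projective on each side induces a map $[X]$ on Hochschild homology, preserving both degrees. This map is compatible with tensor products, additive on cones, and unchanged by internal shifts~\cite{ke1}.

Put $t_i=[\Gamma T_i]=[\Gamma B_i]-1$, where $T_i$ is taken modulo $(y)$. The split Grothendieck ring of Soergel bimodules is the Hecke algebra, and it acts on $\HH_*(K)$ through its specialization at $v=1$. Hence the $t_i$ define an action of $S_n$, and
\[
[\Gamma B_{w_\mu}]=\sum_{w\in S_\mu}w .
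\]
Let $\pi$ be the web from $\mu$ to $(1^n)$ which splits every strand completely. Then $\pi\pi^*\cong\Phi B_{w_\mu}$, and $\pi^*\pi$ is a sum of $|S_\mu|$ shifted copies of the identity web. So $[\Gamma\pi]$ is an isomorphism
\begin{equation}\label{eq:inv}
\HH_*(K^\mu)\cong\HH_*(K)^{S_\mu}.
\end{equation}

Since $K^\mu$ is graded symmetric, the cap product is a perfect pairing
\begin{equation}\label{eq:cap}
\HH^j(K^\mu)_r\times\HH_j(K^\mu)_{2d_\mu-r}\to\HH_0(K^\mu)_{2d_\mu}\cong\bC .
\end{equation}
Moreover, $\HH_0(K^\mu)$ vanishes in internal degrees greater than $2d_\mu$, because it is dual to the center. Let $d=d_{(1^n)}$. The map $[\Gamma B_i]$ factors through $\HH_*(K^{\mu'})$ for a sequence $\mu'$ with $d_{\mu'}=d-1$. It is therefore zero on the line $\HH_0(K)_{2d}$, and $S_n$ acts on this line by the sign character.

The cap product is invariant under derived equivalences~\cite{ak}. So~\eqref{eq:cap} for $K$ shows that the $\sigma_i$ define an action of $S_n$, with
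\[
\HH^j(K)_r\cong\big(\HH_j(K)_{2d-r}\big)^*\otimes\mathrm{sgn}.
\]
We have $2d_\mu-r=2d-(r+2\ell_\mu)$. Hence, by~\eqref{eq:inv} and~\eqref{eq:cap}, the space $\HH^j(K^\mu)_r$ is isomorphic to the part of $\HH^j(K)_{r+2\ell_\mu}$ on which $S_\mu$ acts by the sign. Finally, $\HH^*(K)\cong H^*(\Kos)$ as bigraded representations of $S_n$, by Theorem~\ref{thm:main} and complete reducibility.
\end{proof}

\appendix
\section{Dg modules over polynomial rings}

All modules here are bigraded, and differentials have bidegree $(1,0)$.

\begin{lem}\label{lem:slide}
Let $D$ be a dg module over $E=\bC[x,x',y]\otimes\Lambda[\xi_1,\ldots,\xi_n]$, where $d\xi_j=x_j-x_j'$. Restrict $D$ to $P$ along $x_j\mapsto x_j$ and along $x_j\mapsto x_j'$, fixing the $y_j$. The two dg $P$-modules are isomorphic in the derived category, by an isomorphism which is the identity after restriction to $\bC[y]$.
\end{lem}
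\begin{proof}
The map $E\to P$ which identifies $x_j'$ with $x_j$ and kills the $\xi_j$ is a quasi-isomorphism. Let $\widetilde D\to D$ be a semi-free resolution over $E$. Then
\[
D\longleftarrow\widetilde D\longrightarrow\widetilde D\otimes_EP
\]
are quasi-isomorphisms for both actions of $P$, and the two actions agree on the last module.
\end{proof}

\begin{lem}\label{lem:formal}
Let $D$ be a dg $P$-module whose cohomology $M$ carries a compatible action of $S_n$. Assume the following.
\begin{enumerate}
\item For each simple transposition $s$ there is an isomorphism $D\cong s^*D$ in the derived category which induces the action of $s$ on $M$.
\item For $r\geq2$, the space $\Ext_P^r(M,M)^{S_n}$ vanishes in bidegree $(1-r,0)$.
\end{enumerate}
Then $D$ is isomorphic to $M$ in the derived category.
\end{lem}
\begin{proof}
Choose a bigraded free resolution $(L_\bullet,d_1)$ of $M$ of finite length. We use two standard facts~\cite{gm}. First, $D$ is quasi-isomorphic to $\bigoplus_pL_p[p]$ with a $P$-linear differential $d_1+d_2+\cdots$, where $d_r\colon L_p\to L_{p-r}$ has bidegree $(1-r,0)$. Second, a morphism in the derived category between two such models is represented by a chain map $f_0+f_1+\cdots$. Here $f_r$ lowers $p$ by $r$, and $f_0$ is a map of resolutions which lifts the map on cohomology.

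Suppose that $r\geq2$ and $d_2=\cdots=d_{r-1}=0$. Then $d_r$ anticommutes with $d_1$. So it defines a class $o\in\Ext^r_P(M,M)$ of bidegree $(1-r,0)$. Let $f$ be a chain map to a second model, whose differential also satisfies $d'_2=\cdots=d'_{r-1}=0$. The component of $d'f=fd$ which lowers $p$ by $r$ reads
\[
d_r'f_0-f_0d_r=f_{r-1}d_1-d_1'f_{r-1}.
\]
Thus the map induced by $f$ on cohomology intertwines the two classes. Apply this to the twist of our model by $s$ and to the isomorphism in (1). It shows that $o$ is fixed by every simple transposition. By (2), we have $o=0$.

Hence $d_r=d_1h-hd_1$ for a map $h$ which lowers $p$ by $r-1$. Conjugating the differential by $1+h$ removes $d_r$ and leaves the lower components unchanged. Since $L_\bullet$ has finite length, after finitely many such steps the differential is $d_1$. That model is quasi-isomorphic to $M$.
\end{proof}

\end{document}
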